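\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Do}{\mathcal D_0}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Compactness of commutators: the optimal conditions on the kernel}
\author{Claude}
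\date{Autonomous unpublished manuscript}

\begin{abstract}
For homogeneous singular and fractional integrals given by an arbitrary distribution on the sphere, we determine when $\CMO(\R^n)$ is the class of symbols with compact iterated commutators. For a fixed Muckenhoupt weight this happens as soon as the commutators with $\CMO$ symbols are bounded. It happens for all such weights exactly when the kernel lies in every H\"older space of negative order. We also give two-sided estimates of the essential norm, and three sharp regularity thresholds for homogeneous multipliers on $L^2$.
\end{abstract}
\maketitle

\section{Introduction}

The iterated commutators of a linear operator $T$ with a function $b$ are
\[
T_b^0:=T,\qquad T_b^m:=[b,T_b^{m-1}]=bT_b^{m-1}-T_b^{m-1}b .
\]
For a nonzero singular integral with a smooth homogeneous kernel, $[b,T]$ is bounded on $L^p$ precisely when $b\in\BMO$, and compact precisely when $b\in\CMO$. These results go back to Coifman, Rochberg and Weiss \cite{CRW} and to Uchiyama \cite{U}. Building on \cite{LOR}, Guo, Wu and Yang \cite{GWY} treated iterated commutators on weighted spaces. They showed that compactness forces $b\in\CMO$ when the kernel is $\Omega(x/|x|)|x|^{\alpha-n}$, where $\Omega$ is bounded, and is nontrivial and of one sign on some open set. They proved the converse for Dini continuous kernels. For $m\ge2$ their symbols are real.

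The hypotheses have since been weakened. For $\alpha=0$ and $0\ne\Omega\in L^1(\Sp)$, boundedness forces $b\in\BMO$ by Hyt\"onen \cite{H} and, for complex $b$ and $m\ge2$, by Li and Li \cite{LL}. For $m=1$, $\alpha=0$ and $\Omega\in L^s(\Sp)$, $s>1$, Laukkarinen and Sinko \cite{LS} characterized compactness, even with two weights, extending \cite{HOS}. Other sufficient conditions on rough kernels are in \cite{CH}, and compactness can be extrapolated once it is known on one space \cite{HL}. Upper bounds for the essential norm are known for Calder\'on--Zygmund operators; see \cite{M}. All these works assume some regularity or integrability of the kernel. In this article we ask which conditions on the kernel are necessary and sufficient.

Throughout, $m\ge1$, $0\le\alpha<n$, $1<p,q<\infty$ and $1/q=1/p-\alpha/n$. Symbols and kernels may be complex-valued.

\begin{definition}
Let $b_Q$ be the mean of $b$ over a cube $Q$, $\cO(b;Q):=(|b-b_Q|)_Q$ and $\|b\|_*:=\sup_Q\cO(b;Q)$. The space $\CMO$ is the closure of $C_c^\infty(\R^n)$ in $(\BMO,\|\cdot\|_*)$; it contains the constants. We write $\omega\in A_{p,q}$ if $\sup_Q(\omega^q)_Q^{1/q}(\omega^{-p'})_Q^{1/p'}<\infty$, and then put
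\[
X:=L^p(\omega^p),\qquad Y:=L^q(\omega^q),\qquad Y':=L^{q'}(\omega^{-q'}).
\]
For $A:X\to Y$, the essential norm $\|A\|_e$ is the distance from $A$ to the compact operators.
\end{definition}

Let $\Omega$ be any distribution on $\Sp$, with $\la\Omega,1\ra=0$ if $\alpha=0$. We set
\begin{equation}\label{eK}
\la K,\phi\ra:=\int_0^\infty\la\Omega,\phi(r\,\cdot)\ra\,r^{\alpha-1}dr,\qquad Tf=T_{\Omega,\alpha}f:=K*f .
\end{equation}

\begin{definition}
Let $\Do:=C_c^\infty(\R^n\setminus\{0\})$ and $\varphi_\delta:=\delta^{-n}\varphi(\cdot/\delta)$. We call $\Omega$ \emph{admissible} if $\widehat{\eta K}$ is bounded for every $\eta\in\Do$. It has the \emph{Riemann--Lebesgue property} if all these functions vanish at infinity. We write $\Omega\in\mathcal C^{0-}$ if
\[
\|(\eta K)*\varphi_\delta\|_\infty=O(\delta^{-\ep})\quad(\delta\to0)\qquad\text{for all }\eta\in\Do,\ \varphi\in C_c^\infty,\ \ep>0,
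\]
that is, if $\Omega$ belongs to every H\"older space of negative order.
\end{definition}

Finite measures are admissible. So is every $\Omega$ for which $T:X\to Y$ is bounded (Lemma \ref{lloc}). For admissible $\Omega$, and bounded $f,g$ with disjoint compact supports, we can define $\la Tf,g\ra:=\la(\eta K)*f,g\ra$, where $\eta\in\Do$ equals $1$ near $\supp g-\supp f$.

\begin{definition}
Let $b$ be measurable. A function $f$ is \emph{$b$-tame} if $b$ is bounded on $\{f\ne0\}$. For a bounded operator $S:X\to Y$ and $b$-tame $f\in X$, $g\in Y'$, put
\begin{equation}\label{eform}
\la S_b^mf,g\ra:=\sum_{j=0}^m(-1)^j\binom mj\la S(b^jf),b^{m-j}g\ra .
\end{equation}
We say that $S_b^m$ is bounded, or compact, if this form is given by such an operator. If $\Omega$ is admissible, whether or not $T$ is bounded, a \emph{realization} of $T_b^m$ is a bounded operator $A:X\to Y$ such that $\la Af,g\ra$ is given by \eqref{eform}, with $S=T$, for all bounded $b$-tame $f,g$ with disjoint compact supports.
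\end{definition}

Our first result concerns necessity.

\begin{theorem}\label{tnec}
Let $\omega\in A_{p,q}$, let $\Omega$ be admissible, and let $V$ be the linear span of $\supp\Omega$. Let $b$ be measurable.
\begin{enumerate}[\rm(i)]
\item If $V=\R^n$ and $A$ is a realization of $T_b^m$, then $\|b\|_*^m\lesssim\|A\|$ and
\[
\dist_{\BMO}(b,\CMO)^m\lesssim\|A\|_e .
\]
In particular, $b\in\CMO$ if $A$ is compact.
\item If $V=\R^n$, $b$ is not constant and $T_b^m$ has a compact realization, then $\Omega$ has the Riemann--Lebesgue property.
\item If $V\ne\R^n$, then $T_b^m$ has a compact realization if and only if $b$ is invariant under translations by $V$.
\end{enumerate}
\end{theorem}

Part (i) applies to every nonzero $\Omega\in L^1(\Sp)$, so it contains the necessity theorem of \cite{GWY}. By (iii), the condition $V=\R^n$ cannot be weakened.

If $\CMO$ is to characterize compactness, the commutators with $\CMO$ symbols must at least be bounded. Our main result says that nothing else is required.

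\begin{theorem}\label{tone}
Fix $\omega\in A_{p,q}$. Let $\Omega\ne0$ be a distribution such that $T:X\to Y$ is bounded. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $T_b^m$ is bounded for every $b\in\CMO$.
\item For measurable $b$, $T_b^m$ is compact if and only if $b\in\CMO$.
\item For measurable $b$, $T_b^m$ is bounded if and only if $b\in\BMO$, and then
\[
\|T_b^m\|_e\sim\dist_{\BMO}(b,\CMO)^m .
\]
\end{enumerate}
\end{theorem}

Only one pair of spaces is involved here. The boundedness of $T$ itself follows from uniform commutator bounds; see Remark \ref{rT}. When the weight ranges over the whole class, as in \cite{GWY}, the condition becomes explicit.

\begin{theorem}\label{tall}
For a distribution $\Omega\ne0$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Omega\in\mathcal C^{0-}$.
\item For every $\omega\in A_{p,q}$, $T:X\to Y$ is bounded, and $T_b^m$ is compact if and only if $b\in\CMO$.
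\item For every $\omega\in A_{p,q}$ and $b\in C_c^\infty$, $T_b^m$ extends from $C_c^\infty$ to a bounded operator $X\to Y$.
\end{enumerate}
\end{theorem}

The class $\mathcal C^{0-}$ contains $\bigcap_{s<\infty}L^s(\Sp)$. It also contains distributions that are not measures, such as $\sum_{k\ge1}\cos(2^kt)$ on the circle.

Finally, let $\sigma\in L^\infty(\Sp)$ be extended homogeneously of degree zero. Up to a multiple of the identity, the multiplier $\sigma(D)$ has the form $T_{\Omega,0}$. If $\sigma$ is continuous and $b\in C_0(\R^n)$, then $[b,\sigma(D)]$ is compact on $L^2$; see Cordes \cite{C} and Tartar \cite{T}, and \cite{P} for the related theory of paracommutators. We find three different sharp thresholds.

\begin{theorem}\label{tmult}
Let $n\ge2$ and let $T=\sigma(D)$ act on $L^2(\R^n)$.
\begin{enumerate}[\rm(i)]
\item Suppose that $\sigma$ is not invariant under the translations along any line. If $\sigma\in\VMO(\Sp)$, then $T_b^m$ is compact for all $b\in C_0(\R^n)$. If $\sigma\notin\VMO(\Sp)$, then $T_b^m$ is compact only for constant $b$.
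\item $T_b^m$ is compact for all $b\in\CMO\cap L^\infty$ if and only if $\sigma$ agrees almost everywhere with a continuous function on $\Sp$.
\item Let $\rho$ be continuous, increasing and subadditive, with $\rho(0)=0$. Then $T_b^m$ is compact for all $b\in\CMO$ and all $\sigma$ with $|\sigma(\theta)-\sigma(\theta')|\le\rho(|\theta-\theta'|)$ on $\Sp$ if and only if
\begin{equation}\label{edini}
\int_0^1\rho(t)\Big(\log\frac1t\Big)^{m-1}\frac{dt}t<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

For $\sigma$ as in (i) and nonconstant $b$, compactness therefore forces both $b\in\CMO$ and $\sigma\in\VMO$. By (ii), the natural converse is false, even for bounded $b$. We do not describe the symbols with compact commutator for an individual $\sigma$ between the thresholds. For a single weight, we also do not reduce Theorem \ref{tone}(i) to an explicit condition on $\Omega$.

Section \ref{s2} collects the tools, and Section \ref{s3} estimates the distance to $\CMO$ by local mean oscillations. Theorem \ref{tnec} is proved in Section \ref{s4}, Theorems \ref{tone} and \ref{tall} in Section \ref{s5}, and Theorem \ref{tmult} in Section \ref{s6}.

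We write $\la f,g\ra=\int fg$ and $e_\xi(x)=e^{2\pi ix\cdot\xi}$. The side length of $Q$ is $l_Q$, and functions are identified with the corresponding multiplication operators. Implicit constants may depend on $n$, $m$, the exponents, the weight and the operator, but not on the symbol.

\section{Preliminaries}\label{s2}

\subsection{Weights}
Recall that $\omega\in A_{p,q}$ is equivalent to $\omega^q\in A_{1+q/p'}$, and implies $\omega^p\in A_p$ and $\omega^{-q'}\in A_{q'}$. Since $p\le q$, H\"older's inequality gives
\begin{equation}\label{eapq}
\|\chi_Q\|_X\|\chi_Q\|_{Y'}\lesssim|Q|^{1+\alpha/n}.
\end{equation}
Let $M$ be the centered maximal operator over balls. By Coifman and Rochberg \cite{CR}, every nonzero finite positive measure $\mu$ satisfies
\begin{equation}\label{ecr}
(M\mu)^\tau\in A_1\quad(0<\tau<1),\qquad\|\log M\mu\|_*\le C_n .
\end{equation}

\subsection{Homogeneous kernels}
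For $\eta\in\Do$ let $S^\eta f:=(\eta K)*f$. If $\Omega$ is admissible, $S^\eta$ is bounded on $L^2$. Fix $f^0\in C_c^\infty(B(0,1))$ with integral $1$, and $g^0\in C_c^\infty(B(0,4))$ equal to $1$ on $B(0,3)$.

\begin{lemma}\label{lloc}
\begin{enumerate}[\rm(a)]
\item Let $\phi\in C_c^\infty(B(z,\delta))$, $f=(f^0)_\delta$ and $g=g^0((\cdot-z)/\delta)$. Then
\begin{equation}\label{esmall}
\la K,\phi\ra=\int\widehat\phi(\xi)\,\la T(e_{-\xi}f),e_\xi g\ra\,d\xi .
\end{equation}
If $T:X\to Y$ is bounded, then $\Omega$ is admissible, and the two meanings of $\la Tf,g\ra$ agree for bounded functions with disjoint compact supports.
\item Let $\Omega$ be admissible, $\eta\in\Do$, and let $B$ be a bounded set. There are finitely many pairs $(P,P')$ of disjoint closed cubes such that, for all bounded $f,g$ supported in $B$,
\begin{equation}\label{eloc}
\la S^\eta f,g\ra=\sum_{(P,P')}\int\widehat\eta(\xi)\,\la T(e_{-\xi}f\chi_P),e_\xi g\chi_{P'}\ra\,d\xi .
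\end{equation}
For $b$-tame $f,g$, the same formula relates $(S^\eta)_b^m$ to $T_b^m$.
\item If a distribution is supported in a subspace $V$ and its Fourier transform is bounded, then this transform is invariant under translations by $V^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\la T(e_{-\xi}f),e_\xi g\ra=\la K,e_\xi\cdot(g*f(-\cdot))\ra$, and $g*f(-\cdot)=1$ on $B(z,2\delta)$. So \eqref{esmall} is Fourier inversion. If $T$ is bounded, apply it to the modulations of $\phi$ and use a partition of unity; this gives admissibility. The last assertion follows by mollification.

(b) Cover $B$ by a grid so fine that touching cubes contribute nothing to $\la S^\eta f,g\ra$. For the other pairs write $\eta(x-y)=\int\widehat\eta(\xi)e_\xi(x)e_{-\xi}(y)\,d\xi$. For commutators, apply the result to each term of \eqref{eform}.

(c) After multiplication by a smooth cutoff, the distribution has compact support in $V$. Its Fourier transform is then a bounded polynomial, hence constant, on each line parallel to $V^\perp$. Let the cutoff tend to $1$.
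\end{proof}

By \eqref{eK}, $\la K,x\cdot\nabla\phi+\alpha\phi\ra=0$ for $\phi\in\Do$. Write $s=x\cdot\xi$ and take $\phi=e_{-\xi}\,\eta\,\psi(s)$, where $\eta\in\Do$ and $\psi$ is smooth. This gives
\begin{equation}\label{eeuler}
2\pi i\,\la K,e_{-\xi}\,\eta\,s\psi(s)\ra=\big\la K,e_{-\xi}\big[(x\cdot\nabla\eta+\alpha\eta)\psi(s)+\eta\,s\psi'(s)\big]\big\ra .
\end{equation}
Fix $\gamma\in C_c^\infty(-1,1)$ equal to $1$ near $0$.

\begin{lemma}\label{leuler}
Let $\eta\in\Do$.
\begin{enumerate}[\rm(a)]
\item For each $c>0$, $\widehat{\eta K}$ is rapidly decreasing on the cone of those $\xi$ for which $|x\cdot\xi|\ge c|\xi|$ for all $x\in\supp\eta$.
\item If $\Omega$ is admissible, then for all $\xi$ and all $R\ge1$,
\[
\big|\widehat{\eta K}(\xi)-\la K,e_{-\xi}\,\eta\,\gamma(x\cdot\xi/R)\ra\big|\le C_\eta/R .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{eeuler} successively with $\psi(s)=s^{-1},\dots,s^{-N}$. We get $\widehat{\eta K}(\xi)=\la K,e_{-\xi}\eta_Ns^{-N}\ra$, where $\eta_N$ is supported in $\supp\eta$ and does not depend on $\xi$. This is $O(|\xi|^{d-N})$, where $d$ is the order of $K$.

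(b) Take $\psi(s)=(1-\gamma(s/R))/s$. For $R=1$, both $\psi$ and $s\psi'$ lie in $H^1(\R)$. By scaling, their Fourier transforms have $L^1$ norm $C/R$. Fourier inversion in $s$ and admissibility then bound the right side of \eqref{eeuler} by $C_\eta/R$.
\end{proof}

\subsection{Conjugation by unimodular functions}
Given $b$, let $u_z:=e^{i\re(zb)}$ for $z\in\C$, and let $\partial=\partial/\partial z$. If $S$ is a bounded operator and $f,g$ are $b$-tame, then
\begin{equation}\label{eF}
F(z):=\la S(\bar u_zf),u_zg\ra\quad\text{satisfies}\quad\partial^jF(z)=(i/2)^j\la S_b^j(\bar u_zf),u_zg\ra .
\end{equation}
This device comes from Rosenblum's proof of Fuglede's theorem \cite{R}. We combine it with an inequality of Landau--Kolmogorov type.

\begin{lemma}\label{lliou}
There is $G\in L^1(\C)$ with the following property. If $F\in C^\infty(\C)$, and $F$ and $\partial^mF$ are bounded, then for all $t>0$,
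\[
|F(z)-F(0)|\lesssim\frac{|z|}t\|F\|_\infty+t^m\int_\C|G(w)|\big(|\partial^mF(z-tw)|+|\partial^mF(-tw)|\big)\,dw .
\]
Moreover, $\|\partial^jF\|_\infty\lesssim\|F\|_\infty+\|\partial^mF\|_\infty$ for $j<m$.
\end{lemma}

\begin{proof}
Let $\widehat\Phi\in C_c^\infty(\R^2)$ equal $1$ near $0$, and let $\widehat G$ be $1-\widehat\Phi$ divided by the symbol of $\partial^m$. Then $\widehat G$ is smooth, and homogeneous of degree $-m$ at large frequencies. Hence $G$ decreases rapidly at infinity and $\partial^jG\in L^1$ for $j<m$. Also,
\[
F=\Phi_t*F+t^mG_t*\partial^mF .
\]
The first term has Lipschitz constant $\lesssim\|F\|_\infty/t$, which gives the first claim. For the second, take $t=1$ and differentiate.
\end{proof}

\section{Distance to $\CMO$ in terms of local mean oscillations}\label{s3}

Fix $\lambda=2^{-n-2}$. The local mean oscillation of a measurable $b$ is
\[
a_\lambda(b;Q):=\inf_{c\in\C}\inf\big\{t>0:|\{x\in Q:|b(x)-c|>t\}|<\lambda|Q|\big\}.
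\]
Let $\cF_R$ be the family of cubes $Q\subset[-R,R]^n$ with $l_Q\ge1/R$, and write $\limsup_{Q\to\infty}$ for $\lim_{R\to\infty}\sup_{Q\notin\cF_R}$. We need a quantitative form of the description of $\CMO$ found in \cite{GWY}.

\begin{lemma}\label{lapp}
For $b\in\BMO$ there are $b_k\in C_c^\infty$ that converge to $b$ almost everywhere and in $L^1_{\rm loc}$, with $\|b_k\|_\infty\le\|b\|_\infty$ and $\|b_k\|_*\le4\|b\|_*+1/k$.
\end{lemma}

\begin{proof}
Let $u$ be $b$ followed by the nearest point projection onto a large disc centered at $0$. Then $\|u\|_*\le2\|b\|_*$. Multiply $u$ by $h=\min\{1,\log^+(R^2/|x|)/\log R\}$, with $R$ large. Then
\[
\|uh\|_*\le2\|u\|_*+2\|u\|_\infty\|h\|_*,\qquad\|h\|_*\lesssim1/\log R .
\]
Mollify and pass to a diagonal sequence.
\end{proof}

\begin{proposition}\label{pdist}
For measurable $b$ we have $\|b\|_*\lesssim\sup_Qa_\lambda(b;Q)$. If this supremum is finite, then
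\[
\dist_{\BMO}(b,\CMO)\lesssim\limsup_{Q\to\infty}a_\lambda(b;Q).
\]
\end{proposition}

\begin{proof}
Apply Lerner's formula \cite{L}, in the form given in \cite{H2}, to the real and imaginary parts of $b$. It states that a real measurable function $v$ differs from a median over $Q$ by at most $2\sum_{P\in\mathcal S}a_\lambda(v;P)\chi_P$ almost everywhere on $Q$. Here the cubes $P\in\mathcal S$ lie in $Q$ and have pairwise disjoint subsets of measure at least $|P|/2$. Integration gives the first claim, which is the John--Str\"omberg inequality.

Suppose that $a_\lambda(b;P)\le t$ for $P\notin\cF_R$. Then
\[
\cO(b;Q)\lesssim t+R^n|Q|^{-1}\sup_Pa_\lambda(b;P),
\]
and the last term is absent unless $Q$ contains a member of $\cF_R$. If it does, and $Q\notin\cF_{R'}$ with $R'>R$, then $l_Q\ge R'-R$. Thus $\limsup_{Q\to\infty}\cO(b;Q)\lesssim t$.

Now suppose that $\cO(b;Q)<t'$ off $\cF_{R_1}$. We use the familiar averaging argument for distance formulas. Choose inductively functions $b_k$ from Lemma \ref{lapp} and radii $R_{k+1}>R_k$ such that $\cO(b-b_k;Q)<t'$ on $\cF_{R_k}$ and $\cO(b_k;Q)<t'$ off $\cF_{R_{k+1}}$. For any given $Q$, we have $\cO(b-b_k;Q)<2t'$ for all but at most one $k$. Hence
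\[
\Big\|b-\frac1N\sum_{k=1}^Nb_k\Big\|_*\le2t'+\frac{5\|b\|_*+1}N .
\]
Let $N\to\infty$.
\end{proof}

\section{Necessity of compact commutators}\label{s4}

\subsection{Lower estimates}
For a cube $Q$ let
\[
\Gamma(b;Q):=\sup|Q|^{-1-\alpha/n}|\la T_b^mf,g\ra|,
\]
where $f,g$ are $b$-tame, have disjoint compact supports, and satisfy $|f|,|g|\le\chi_Q$. Our kernel has no pointwise values. In their place we use that each localized piece of $K$ is smoothing in a cone of directions, and that $n$ such cones cover all directions.

\begin{proposition}\label{plow}
Let $\Omega$ be admissible, with $V=\R^n$. There is $N>1$ such that $a_\lambda(b;Q)^m\lesssim\Gamma(b;NQ)$ for all measurable $b$ and all cubes $Q$.
\end{proposition}

\begin{proof}
The estimate is invariant under translations and dilations, and homogeneous in $b$. Let $Q_0=[-2,2]^n$ and $Q=[-\delta,\delta]^n$. It suffices to find $\delta,\ep\in(0,1)$ such that $\Gamma(b;Q_0)\le\ep$ implies $a_\lambda(b;Q)\le1$.

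Choose linearly independent $\theta_1,\dots,\theta_n\in\supp K$ of length $1/2$, and $c\in(0,1/8]$ such that $\max_j|\theta_j\cdot\xi|\ge4c|\xi|$ for all $\xi$. Take $\eta_j\in C_c^\infty(B(\theta_j,c))$ with $\la K,\eta_j\ra=1$, and put $S_j=S^{\eta_j}$. Then $S_j\chi_{Q_0}=1$ on $B(0,1)$.

Let $|f|,|g|\le\chi_{Q_0}$ be $b$-tame, and define $F$ by \eqref{eF} with $S=S_j$. Then $\|F\|_\infty\lesssim1$, and $\|\partial^mF\|_\infty\lesssim\ep$ by \eqref{eloc}. Lemma \ref{lliou} with $t=\ep^{-1/(m+1)}$ gives
\[
|F(z)-F(0)|\lesssim\ep^{1/(m+1)}\qquad(|z|\le1).
\]
By $L^2$ continuity, this remains true without tameness. Take $f=\chi_{Q_0}$ and put $w=\bar u_z\chi_{Q_0}$. We obtain $\|w-S_jw\|_{L^1(B(0,1))}\lesssim\ep^{1/(m+1)}$. Let $\phi\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,1/2)$, and let $r_j=\phi\cdot(w-S_jw)$. Since $\|r_j\|_2\lesssim1$, H\"older's inequality gives
\[
\|r_j\|_{4/3}\lesssim\ep^{1/(2m+2)} .
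\]

Take a partition of unity $\sum_j\pi_j=1$, smooth and homogeneous of degree zero on $\R^n\setminus\{0\}$, with $|\theta_j\cdot\xi|\ge3c|\xi|$ on $\supp\pi_j$. Then
\begin{equation}\label{esplit}
\phi w=\sum_j\pi_j(D)(\phi S_jw)+\sum_j\pi_j(D)r_j .
\end{equation}
By Mikhlin's theorem, the second sum has $L^{4/3}$ norm $\lesssim\ep^{1/(2m+2)}$. The $j$th term of the first sum has Fourier transform
\[
\pi_j(\xi)\int\widehat\phi(\xi-\zeta)\,\widehat{\eta_jK}(\zeta)\,\widehat w(\zeta)\,d\zeta,\qquad|\widehat w|\le4^n .
\]
If $\xi\in\supp\pi_j$ and $|\zeta-\xi|\le c|\xi|$, then $|\theta_j\cdot\zeta|\ge2c|\zeta|$, so Lemma \ref{leuler}(a) applies. For the remaining $\zeta$ we use the decay of $\widehat\phi$. Thus this transform decreases rapidly, uniformly in $w$, and the first sum in \eqref{esplit} has a bounded Lipschitz constant. For small $\delta$ and $|z|\le1$ it follows that
\[
\frac1{|Q|^2}\iint_{Q\times Q}|u_z(x)-u_z(y)|\,dx\,dy\lesssim\delta+\delta^{-n}\ep^{1/(2m+2)} .
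\]

Integrate over $|z|\le1$. The integral $\int_{|z|\le1}|1-e^{i\re(zv)}|\,dz$ is bounded below for $|v|\ge1$. Choosing first $\delta$ and then $\ep$ small, we get
\[
|\{(x,y)\in Q\times Q:|b(x)-b(y)|\ge1\}|<\lambda|Q|^2 .
\]
By Fubini's theorem, $a_\lambda(b;Q)\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{tnec}}
(i) By Proposition \ref{plow} and \eqref{eapq}, for each $Q$ there is $f_Q$ with
\[
|f_Q|\le\chi_{NQ}/\|\chi_{NQ}\|_X,\qquad a_\lambda(b;Q)^m\lesssim\|Af_Q\|_Y .
\]
Proposition \ref{pdist} gives $\|b\|_*^m\lesssim\|A\|$.

Let $Q_\nu\notin\cF_\nu$. We claim that $f_{Q_\nu}\to0$ weakly in $X$. For bounded $h$ with compact support,
\[
|\la f_{Q_\nu},h\ra|\le\min\big\{\|h\chi_{NQ_\nu}\|_{X'},\ \|h\|_1/\|\chi_{NQ_\nu}\|_X\big\}.
\]
Along a subsequence with bounded side lengths, the cubes shrink or leave every compact set, and the first quantity tends to $0$. If $l_{Q_\nu}\to\infty$ and $NQ_\nu$ meets $\supp h$, the second tends to $0$, because $\omega^p$ is doubling and not integrable. This proves the claim. For any compact $B:X\to Y$ we conclude that
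\[
\limsup_{Q\to\infty}a_\lambda(b;Q)^m\lesssim\|A-B\|,
\]
and Proposition \ref{pdist} finishes the proof of (i).

For (ii) and (iii) we prove the following statement.

\smallskip
\emph{Let $A$ be a compact realization, $\eta\in\Do$ and $|\xi_\nu|\to\infty$. If $\widehat{\eta K}(\cdot+\xi_\nu)\to\widehat\ell$ weak$^*$ in $L^\infty$, then every point of $\supp\ell$ is a period of $b$.}
\smallskip

Here $\ell=\lim e_{-\xi_\nu}\eta K$ is supported in $\supp\eta$. The operator $Lf=\ell*f$ is the weak limit of $e_{-\xi_\nu}S^\eta e_{\xi_\nu}$ on $L^2$. Let $f,g$ be bounded, $b$-tame and compactly supported. By \eqref{eloc},
\[
\la L_b^mf,g\ra=\lim_\nu\sum_{(P,P')}\int\widehat\eta(\xi)\,\la A(e_{\xi_\nu-\xi}f\chi_P),e_{\xi-\xi_\nu}g\chi_{P'}\ra\,d\xi=0,
\]
since $A$ is compact and the modulated functions tend weakly to $0$. Lemma \ref{lliou}, with $t\to\infty$, shows that $L$ commutes with every $u_z$. Being a convolution, $L$ also commutes with $v=u_z*\varphi$ for $\varphi\in C_c^\infty$. Hence $(v(x)-v(x-\cdot))\,\ell=0$ for each $x$, so $v(x)=v(x-y)$ for $y\in\supp\ell$. Since $\varphi$ and $z$ are arbitrary, the statement follows.

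(ii) If the Riemann--Lebesgue property fails, we can choose $\eta$ and $\xi_\nu$ with $\widehat\ell(0)=\lim\widehat{\eta K}(\xi_\nu)\ne0$. Then $b$ has a period $y\ne0$. But $b\in\CMO$ by (i), so $\cO(b;Q)=\cO(b;Q+ky)\to0$ as $k\to\infty$. Thus $b$ is constant.

(iii) By Lemma \ref{lloc}(c), each $\widehat{\eta K}$ is invariant under $V^\perp$. If there is a compact realization, take $\xi_\nu\in V^\perp$, so that $\ell=\eta K$. The group of periods of $b$ then contains the cone $\supp K$, and hence $V$. Conversely, $S^\eta$ commutes with $e_\zeta$ for $\zeta\in V^\perp$, and so with all bounded $V$-invariant functions. If $b$ is $V$-invariant, the zero operator is therefore a realization. \qed

\section{Compactness of iterated commutators}\label{s5}

\subsection{Consequences of boundedness}
In this subsection $S:X\to Y$ is an arbitrary bounded operator. On functions that are tame for both $b_0$ and $b_1$, we have
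\begin{equation}\label{ebin}
S^j_{b_1+wb_0}=\sum_{l=0}^j\binom jlw^l\big(S_{b_1}^{j-l}\big)_{b_0}^l\qquad(w\in\C).
\end{equation}

\begin{lemma}\label{lbaire}
\begin{enumerate}[\rm(a)]
\item If $b_k\to b$ almost everywhere, then $\|S_b^m\|\le\liminf\|S_{b_k}^m\|$.
\item Suppose that $S_b^m$ is bounded for every $b\in\CMO$. Then, for $b\in\BMO$ and $h\in L^\infty$,
\[
\|S_b^j\|\lesssim\|b\|_*^j\quad(0\le j\le m),\qquad\|[h,S_b^j]\|\lesssim\|h\|_*\|b\|_*^j\quad(0\le j<m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The forms \eqref{eform} converge for $f,g$ vanishing outside $\{\sup_k|b_k|\le N\}$, and these sets exhaust $\R^n$ up to a null set.

(b) By (a) and Baire's theorem, $\|S_b^m\|$ is bounded on some ball of $\CMO/\C$, with center $b_1$ say. Extracting the coefficient of $w^m$ in \eqref{ebin} by Cauchy's formula gives $\|S_{b_0}^m\|\lesssim\|b_0\|_*^m$ on $\CMO$. This extends to $\BMO$ by (a) and Lemma \ref{lapp}. The lower orders follow from \eqref{eF}, Lemma \ref{lliou} and homogeneity in $b$. Finally, $(j+1)[h,S_b^j]$ is the coefficient of $w$ in $S_{b+wh}^{j+1}$.
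\end{proof}

\begin{lemma}\label{lthin}
Let $U:X\to Y$ be bounded, with $\|[h,U]\|\le C_U\|h\|_*$ for $h\in L^\infty$. Let $Z,W$ be measurable sets at distance $d>0$, with $0<|Z|<|B(0,d)|$. Then
\[
\|\chi_ZU\chi_W\|+\|\chi_WU\chi_Z\|\lesssim C_U/\Lambda,\qquad\Lambda:=\log\big(|B(0,d)|/|Z|\big).
\]
\end{lemma}

\begin{proof}
The function $h=(1+\Lambda^{-1}\log M\chi_Z)_+$ equals $1$ almost everywhere on $Z$ and vanishes on $W$. By \eqref{ecr}, $\|h\|_*\lesssim1/\Lambda$. The two operators are $\chi_Z[h,U]\chi_W$ and $-\chi_W[h,U]\chi_Z$.
\end{proof}

\begin{proposition}\label{pup}
Suppose that $S_b^m$ is bounded for every $b\in\CMO$, and that $\chi_FS\chi_E:L^\infty\to L^1$ is compact for all disjoint compact sets $E,F$. Then $\|S_b^m\|_e\lesssim\dist_{\BMO}(b,\CMO)^m$ for all $b\in\BMO$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that $W=\chi_FS\chi_E$ is compact from $X$ to $Y$, by Krasnosel'skii's argument of compactness in measure. By Lemmas \ref{lbaire} and \ref{lthin}, $\|W\chi_Z\|+\|\chi_ZW\|\to0$ as $|Z|\to0$. If $\|f\|_X\le1$, the set $\{x\in E:|f(x)|>N\}$ has measure $O(1/N)$. So, as $N\to\infty$, the image of the unit ball lies within $o(1)$ of
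\[
\{Wf:\|f\|_X\le1,\ |f|\le N\}.
\]
This set is relatively compact in $L^1(F)$ and has uniformly absolutely continuous $Y$ norms. By Egorov's theorem it is relatively compact in $Y$.

\emph{Step 2.} Let $b_1\in\BMO$, $j<m$ and $U=S_{b_1}^j$. Then $\chi_FU\chi_E$ is compact whenever $E,F$ are measurable sets at positive distance and one of them is bounded. Indeed, Lemma \ref{lthin} lets us intersect both sets, first with a large ball and then with $\{|b_1|\le N\}$, at an arbitrarily small cost in norm. What remains is compact by Step 1 and \eqref{eform}.

\emph{Step 3.} We show that $[h,U]$ is compact for real $h\in C_c(\R^n)$. This is the proof of Kasparov's lemma; see \cite{HR}. Let $E_k=\{(k-\frac12)\ep\le h<(k+\frac12)\ep\}$. Only finitely many of these sets are nonempty, and only $E_0$ is unbounded. Up to an error of norm at most $\ep\|U\|$, the operator $[h,U]$ equals
\[
\sum_{k,l}(k-l)\ep\,\chi_{E_k}U\chi_{E_l}.
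\]
The terms with $|k-l|\ge2$ are compact by Step 2. Since $p\le q$, the sum of the terms with $|k-l|=1$ has norm at most $2\ep\|U\|$. Let $\ep\to0$.

\emph{Step 4.} Write $b=b_1+b_0$ with $b_0\in C_c^\infty$. By \eqref{ebin} and Step 3, $S_b^m-S_{b_1}^m$ is compact. Thus $\|S_b^m\|_e\lesssim\|b-b_0\|_*^m$.
\end{proof}

The second hypothesis holds for every kernel that is locally bounded off the diagonal. So Proposition \ref{pup} also gives a quantitative form of the sufficiency theorem of \cite{GWY} for non-convolution operators.

\subsection{Proof of Theorem \ref{tone}}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). The key point is that $\Omega$ then has the Riemann--Lebesgue property. If it did not, homogeneity would make $T$ large on thin plates, which Lemma \ref{lthin} forbids.

Suppose that $|\widehat{\eta K}(\xi_\nu)|\ge2c>0$, where $|\xi_\nu|\to\infty$ and $\supp\eta\subset B(0,r)$. By Lemma \ref{leuler}(b) we can fix $R$ so that, with $\kappa(s)=e^{-2\pi is}\gamma(s/R)$,
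\[
\mu_\nu:=\kappa(x\cdot\xi_\nu)\,\eta K\quad\text{satisfies}\quad|\widehat\mu_\nu(0)|\ge c .
\]
The distribution $\mu_\nu$ is supported in the symmetric convex set
\[
Z_\nu=\{x:|x|\le r,\ |x\cdot\xi_\nu|\le R\},\qquad|Z_\nu|\to0 .
\]
By Fubini's theorem there is $y_\nu\in[0,1]^n$ with $\int_{y_\nu+3Z_\nu}(\omega^p+\omega^{-q'})\le C|Z_\nu|$. Let $f_\nu=\chi_{y_\nu+3Z_\nu}$ and $g_\nu=\chi_{y_\nu+Z_\nu}$. Then
\[
\|f_\nu\|_X\|g_\nu\|_{Y'}\le C|Z_\nu|^{1+\alpha/n}=O(|Z_\nu|).
\]
On $y_\nu+Z_\nu$ we have $\mu_\nu*f_\nu=\widehat\mu_\nu(0)$. Hence
\[
c|Z_\nu|\le|\la\mu_\nu*f_\nu,g_\nu\ra|\le\int_\R|\widehat\kappa(t)|\,\big|\la S^\eta(e_{-t\xi_\nu}f_\nu),e_{t\xi_\nu}g_\nu\ra\big|\,dt .
\]
Insert \eqref{eloc}, with pairs $(P,P')$ independent of $\nu$. Apply Lemma \ref{lthin} with $U=T$, $Z=P\cap(y_\nu+3Z_\nu)$ and $W=P'$; its hypothesis holds by Lemma \ref{lbaire}. The right side is then $o(1)\|f_\nu\|_X\|g_\nu\|_{Y'}=o(|Z_\nu|)$, a contradiction.

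Thus $\widehat{\eta K}\in C_0$ for all $\eta\in\Do$. For disjoint compact $E,F$ we have $\chi_FT\chi_E=\chi_FS^\eta\chi_E$ with a suitable $\eta$. Approximating $\widehat{\eta K}$ uniformly by compactly supported functions shows that this is a norm limit of Hilbert--Schmidt operators on $L^2$. So it is compact from $L^\infty$ to $L^1$. Lemma \ref{lbaire} and Proposition \ref{pup} give the upper bounds in (iii).

Since $\Omega\ne0$, some $\widehat{\eta K}$ is a nonzero element of $C_0$. By Lemma \ref{lloc}(c), $V=\R^n$. Theorem \ref{tnec}(i) now gives the lower bounds. \qed

\begin{remark}\label{rT}
If $\|T_b^m\|\lesssim\|b\|_*^m$ for $b\in C_c^\infty$, then $T$ itself is bounded. Given $f,g\in C_c^\infty$, take $|b|\le1$ with $b=e_\xi$ on their supports. Pairing $T_b^mf$ with $e_{-m\xi}g$ gives
\[
|\la((1-e_{-\xi})^mK)*f,g\ra|\lesssim\|f\|_X\|g\|_{Y'} .
\]
Integrate against $\ep^n\widehat\varphi(\ep\xi)\,d\xi$, where $\varphi\in C_c^\infty$ is radial and equals $1$ near $0$. This replaces $(1-e_{-\xi})^m$ by a uniformly bounded radial cutoff that equals $1$ for $|x|\ge C\ep$. Let $\ep\to0$ in \eqref{eK}.
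\end{remark}

\subsection{Proof of Theorem \ref{tall}}
It is clear that (ii) implies (iii).

\smallskip
\emph{{\rm(iii)} implies {\rm(i)}.} Suppose that $\Omega\notin\mathcal C^{0-}$. Then there are $\eta\in\Do$, $\varphi\in C_c^\infty(B(0,1))$, $\ep>0$, numbers $\delta_k\to0$ and points $z_k$ in an annulus $\{c\le|x|\le C\}$ such that
\[
|\la K,\phi_k\ra|\ge4^k\delta_k^{-\ep},\qquad\phi_k:=\eta\cdot\varphi_{\delta_k}(z_k-\cdot).
\]
Let $\mu$ be the sum of the point masses $2^{-k}$ at $z_k$. Choose $\tau\in(0,1)$ with $n(1-\tau)\le\ep$, and set
\[
\omega:=(M\mu)^{\tau/q}|x|^{n\tau/p'} .
\]
By \eqref{ecr}, $\omega^q=uv^{-q/p'}$ with $u,v\in A_1$. So $\omega\in A_{p,q}$.

Take $b\in C_c^\infty(B(0,c/2))$ equal to $1$ near $0$. Let $f,g$ be as in Lemma \ref{lloc}(a), with $z=z_k$ and $\delta=\delta_k$. For large $k$ we may replace $T$ by $(-1)^mT_b^m$ in \eqref{esmall}. Also, $M\mu\lesssim1$ on $\supp f$, and $M\mu\gtrsim2^{-k}\delta_k^{-n}$ on $\supp g$. Therefore
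\[
\|\widehat\phi_k\|_1\lesssim\delta_k^{-n},\qquad\|f\|_X\lesssim\delta_k^{-n(1-\tau)/p'},\qquad\|g\|_{Y'}\lesssim2^k\delta_k^{\,n-n(1-\tau)/q}.
\]
As $1/p'+1/q\le1$, we get $|\la K,\phi_k\ra|\lesssim\|T_b^m\|\,2^k\delta_k^{-\ep}$, a contradiction.

\smallskip
\emph{{\rm(i)} implies {\rm(ii)}.} We show that $T:X\to Y$ is bounded, with norm controlled by the $A_{p,q}$ constant of $\omega$. The conjugation method of \cite{CRW}, in the form of \cite[Section 5.1]{GWY}, then bounds $T_b^m$ for every $b\in\BMO$, and Theorem \ref{tone} applies. The decomposition below follows Duoandikoetxea and Rubio de Francia \cite{DR}.

Let $\varphi\in C_c^\infty(B(0,1/4))$ have integral $1$. Then $\varphi_{1/2}-\varphi$ is the divergence of a $C_c^\infty$ vector field. Telescoping over the scales $2^{-l}\delta$, $l\ge0$, we obtain
\begin{equation}\label{edual}
|\la K,\phi\ra|\lesssim\delta^{-1/4}\big(\|\phi\|_1+\delta\|\nabla\phi\|_1\big)\qquad(0<\delta\le1)
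\end{equation}
for test functions $\phi$ supported in a fixed compact subset of $\R^n\setminus\{0\}$.

Let $\eta$ be smooth, radial and supported in $\{1/2\le|x|\le2\}$, with $\sum_j\eta(2^{-j}x)=1$ for $x\ne0$. Put $k=\eta K$, so that $K=\sum_j2^{j\alpha}k_{2^j}$. Apply \eqref{eeuler} with $\psi(s)=(1-\gamma(s))/s$. For $|\xi|\ge2$ this gives $\widehat k(\xi)=\la K,\phi\ra$, where $\supp\phi\subset\supp\eta$ and
\[
|\phi|+|\xi|^{-1}|\nabla\phi|\lesssim(1+|x\cdot\xi|)^{-1}.
\]
By \eqref{edual} with $\delta=1/|\xi|$, we get $|\widehat k(\xi)|\lesssim|\xi|^{-3/4}\log|\xi|\lesssim|\xi|^{-1/2}$.

Write $k=\sum_{l\ge0}k^l$, where $k^0=k*\varphi$ and $k^l=k*(\varphi_{2^{-l}}-\varphi_{2^{1-l}})$. These functions are supported in $\{1/4\le|x|\le3\}$. For every $\ep>0$,
\begin{equation}\label{ekl}
\|k^l\|_\infty+2^{-l}\|\nabla k^l\|_\infty\le C_\ep2^{\ep l},\qquad|\widehat{k^l}(\xi)|\lesssim\frac{\min\{1,2^{-l}|\xi|\}}{(1+|\xi|)^{1/2}} .
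\end{equation}
The second bound is for $l\ge1$. It also holds for $l=0$ when $\alpha=0$, because then $\widehat k(0)=0$.

\textbf{Case 1.} $\alpha=0$. Let $T^l$ be convolution with $\sum_j(k^l)_{2^j}$. By \eqref{ekl}, its $L^2$ norm is $\lesssim2^{-l/2}$. Its kernel has size constant and Dini norm at most $C_\ep(1+l)2^{\ep l}$. By \cite{HRT}, the norm of a Calder\'on--Zygmund operator on $L^2(w)$ is at most $C_n[w]_{A_2}$ times the sum of these three quantities. If $w\in A_2$, then $w^{1+\delta}\in A_2$ for some $\delta>0$. Interpolate with change of measure between $L^2$ and $L^2(w^{1+\delta})$, and take $\ep$ small. Then $\|T^l\|_{L^2(w)\to L^2(w)}$ decays geometrically. Summation and Rubio de Francia extrapolation give the required bound.

\textbf{Case 2.} $\alpha>0$. Convolution with $k^l$ has norm $\le C_\ep2^{\ep l}$ from $L^1$ to $L^\infty$, and norm $\lesssim2^{-l/2}$ on $L^2$. Hence convolution with $k$ maps $L^r$ to $L^{r'}$ for every $r\in(1,2)$. Let $M_rf=M(|f|^r)^{1/r}$. Summing over a grid of unit cubes,
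\[
|\la k*f,g\ra|\lesssim\sum_Q\|f\|_{L^r(Q)}\|g\|_{L^r(7Q)}\lesssim\iint_{|x-y|\le\sqrt n}M_rf(y)M_rg(x)\,dx\,dy .
\]
Rescaling and summing in $j$ gives $|\la Tf,g\ra|\lesssim\la I_\alpha M_rf,M_rg\ra$, where $I_\alpha$ is the Riesz potential. For $r$ near $1$, $M_r$ is bounded on $X$ and on $Y'$. Finally, $I_\alpha:X\to Y$ is bounded by \cite{MW}. \qed

\section{Homogeneous multipliers on $L^2$}\label{s6}

In this section $X=Y=L^2$ and $T=\sigma(D)$. We first reduce the order of the commutator.

\begin{lemma}\label{lred}
If $T_b^m$ is compact, then so is $[u_z,T]$ for every $z\in\C$. If in addition $b$ is bounded, then $[b,T]$ is compact.
\end{lemma}

\begin{proof}
Let $f_\nu,g_\nu$ be bounded sequences in $L^2$ of $b$-tame functions, with $f_\nu\to0$ weakly. Define $F_\nu$ by \eqref{eF}. Then $\partial^mF_\nu\to0$ pointwise and boundedly. Lemma \ref{lliou} gives $\limsup_\nu|F_\nu(z)-F_\nu(0)|\le C|z|/t$ for every $t>0$. Since tame functions are dense, $u_zT\bar u_z-T$ is compact. For bounded $b$, apply $\partial$ at $z=0$.
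\end{proof}

\subsection{Proof of Theorem \ref{tmult}(i)}
Let $|\xi|\ge2r$, and project the normalized measure of $B(\xi,r)$ radially to the sphere. Up to constants, the result lies between the normalized measures of the caps of radii $r/(2|\xi|)$ and $2r/|\xi|$ about $\xi/|\xi|$. As $\sigma$ is bounded, it belongs to $\VMO(\Sp)$ if and only if
\begin{equation}\label{evmo}
\lim_{|\xi|\to\infty}\iint_{B(\xi,r)^2}|\sigma(\zeta)-\sigma(\zeta')|^2\,d\zeta\,d\zeta'=0\qquad\text{for every }r>0 .
\end{equation}

Assume \eqref{evmo}, and let $\widehat b\in C_c^\infty$. On the Fourier side, $[b,T]$ has kernel $\widehat b(\xi-\zeta)(\sigma(\zeta)-\sigma(\xi))$. Split it according to the unit cube containing $\zeta$. The pieces have Hilbert--Schmidt norms tending to $0$, and their outputs have boundedly overlapping supports. So $[b,T]$ is compact. By uniform approximation the same holds for all $b\in C_0$, and then $T_b^m$ is compact too.

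Conversely, let $T_b^m$ be compact, with $b$ not constant. By Lemma \ref{lloc}(c) and the assumption on $\sigma$, we have $V=\R^n$. By Theorem \ref{tnec}, $b\in\CMO$ and $\Omega$ has the Riemann--Lebesgue property. Choose $z\in\C$, and $\varphi\in C_c^\infty$ of integral zero, such that $h=u_z*\varphi\not\equiv0$. Since $\cO(u_z;Q)\le2|z|\cO(b;Q)$, we have $h\in C_0$. The operator $[h,T]$ is an integral of translates of $[u_z,T]$, so it is compact.

Let $|\xi_\nu|\to\infty$. Along a subsequence, $\sigma_\nu=\sigma(\xi_\nu+\cdot)$ has a weak$^*$ limit. By the Riemann--Lebesgue property, the inverse Fourier transform of this limit is supported at $0$. So the limit is a constant $c$. Let $f$ be a Schwartz function. Then $(\sigma_\nu(D)-c)f\to0$ weakly in $H^1$, so $h\cdot(\sigma_\nu(D)-c)f\to0$ in $L^2$ by Rellich's theorem. Also,
\[
[h,\sigma_\nu(D)]f=e_{-\xi_\nu}[h,T](e_{\xi_\nu}f)\to0\quad\text{in }L^2 .
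\]
Hence $(\sigma_\nu-c)\widehat{hf}\to0$ in $L^2$. For $f=\bar he_\zeta e^{-|x|^2}$, the continuous function $\widehat{hf}$ does not vanish at $\zeta$. Thus $\sigma_\nu\to c$ in $L^2_{\rm loc}$, and \eqref{evmo} follows. \qed

\subsection{Proof of Theorem \ref{tmult}(ii)}
For bounded $b$ we have $\|T_b^m\|\le(2\|b\|_\infty)^m\|\sigma\|_\infty$. So sufficiency follows from Uchiyama's theorem, by approximating $\sigma$ uniformly with smooth multipliers.

For necessity, Lemma \ref{lred} lets us take $m=1$. We claim that
\begin{equation}\label{eunif}
\sup\{\|[b,T]\|:\|b\|_\infty\le1,\ \|b\|_*\le t\}\to0\qquad(t\to0).
\end{equation}
Otherwise, Lemmas \ref{lapp} and \ref{lbaire}(a) provide $\ep>0$, functions $b_k\in C_c^\infty$ and compactly supported unit vectors $f_k,g_k$ such that
\[
|b_k|\le1,\qquad\|b_k\|_*\le2^{-k},\qquad|\la[b_k,T]f_k,g_k\ra|>\ep .
\]
Translate the triples $(b_k,f_k,g_k)$ into pairwise disjoint balls that tend to infinity. Then $b=\sum b_k\in\CMO\cap L^\infty$ and $f_k\to0$ weakly. But $\la[b,T]f_k,g_k\ra=\la[b_k,T]f_k,g_k\ra$, which contradicts compactness.

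Let $\theta\in\Sp$ and $|\zeta|\le\delta<1/2$. Consider
\[
b(x)=e_\zeta(x)h(x\cdot\theta),\qquad h(t)=\min\Big\{1,\frac{\log^+(1/(\delta|t|))}{\log(1/\delta)}\Big\}.
\]
On a cube $Q$, the function $e_\zeta$ varies by $O(\delta l_Q)$, and the mean of $h(x\cdot\theta)$ is $O(\|h\|_{L^1(\R)}/l_Q)$. Thus
\[
\|b\|_*\lesssim\|h\|_*+\delta\|h\|_{L^1(\R)}\lesssim1/\log(1/\delta).
\]
If $f$ is supported in $\{|x\cdot\theta|\le1\}$, where $b=e_\zeta$, then
\[
\la[b,T]f,\overline{e_\zeta f}\ra=\int(\sigma(\xi)-\sigma(\xi+\zeta))\,|\widehat f(\xi)|^2\,d\xi .
\]
Let $\sigma^\delta(\xi)$ be the mean of $\sigma$ over $B(\xi,\delta)$; this is a bounded continuous function. Averaging in $\zeta$ and using \eqref{eunif}, we get
\[
\Big|\int(\sigma-\sigma^\delta)|\widehat f\,|^2\Big|\le\ep(\delta)\|f\|_2^2,
\]
where $\ep(\delta)$ does not depend on $\theta$ and tends to $0$ with $\delta$.

Fix a unit vector $f_1\in L^2(-1,1)$ for which the numbers $w_\pm=\int_{\pm t>0}|\widehat f_1|^2$ are different. Take $f=f_1\otimes f_2$ on $\R\theta\oplus\theta^\perp$, where $|\widehat f_2|^2$ is the normalized indicator of a ball shrinking to $0$. If $\pm\theta$ are Lebesgue points of $\sigma$ on the sphere, we obtain
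\[
\Big|w_+\sigma(\theta)+w_-\sigma(-\theta)-\int_\R\sigma^\delta(t\theta)|\widehat f_1(t)|^2\,dt\Big|\le\ep(\delta).
\]
The integral is continuous in $\theta$. Letting $\delta\to0$, we see that $w_+\sigma(\theta)+w_-\sigma(-\theta)$ agrees almost everywhere with a continuous function. The same holds with $\theta$ replaced by $-\theta$. Since $w_+^2\ne w_-^2$, it holds for $\sigma$. \qed

\subsection{Proof of Theorem \ref{tmult}(iii)}
We may assume that $\rho\not\equiv0$. Let $L_j=2^{2^j}$. Then \eqref{edini} is equivalent to $\sum_j2^{jm}\rho(1/L_j)<\infty$. By subadditivity,
\begin{equation}\label{esub}
\rho(s)/s\le2\rho(t)/t\qquad(0<t\le s).
\end{equation}

\emph{Sufficiency.} We use doubly exponential blocks, as in \cite{HRT}. Mollifying $\sigma$ at the scales $1/L_j$ and using \eqref{esub}, we write
\[
\sigma=\sigma_0+\sum_{j\ge0}\rho(1/L_j)\,d_j,\qquad\|d_j\|_\infty\lesssim1,\qquad\|d_j\|_{C^N(\Sp)}\le C_NL_j^{2N+1},
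\]
with $\sigma_0$ smooth. By classical weighted theory there is $N'=N'(n)$ such that $d_j(D)$ has norm $\lesssim L_j^{N'}$ on $L^2(w)$, uniformly for bounded $[w]_{A_2}$.

Let $\|b\|_*\le c_n$, with $c_n$ small, and let $|z|=2^{-j}$. By the John--Nirenberg inequality, $|e^{zb}|^2=w^{|z|}$ with $[w]_{A_2}\le C_n$. Interpolation with change of measure gives
\[
\|e^{zb}d_j(D)e^{-zb}\|\lesssim L_j^{N'|z|}=2^{N'} .
\]
By Cauchy's formula, $\|(d_j(D))_b^m\|\lesssim2^{jm}$. Summing in $j$, we see that $T_b^m$ is bounded for all $b\in\BMO$. Theorem \ref{tone} gives compactness for $b\in\CMO$; the case of constant $\sigma$ is trivial.

\smallskip
\emph{Necessity.} Suppose that \eqref{edini} fails. Put $c_j=\rho(1/L_{j+1})-\rho(1/L_{j+2})\ge0$. Summation by parts gives $\sum_j2^{jm}c_j=\infty$. Let $0\le\kappa\in C_c^\infty(-1,1)$ have integral $1$, and define
\[
\sigma(\xi)=\sum_{j\ge3}c_j\,e^{-2\pi iL_j\xi_1/\xi_n}\prod_{l<n}\widehat\kappa(\xi_l/\xi_n),
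\]
with $\sigma=0$ where $\xi_n=0$. On $\Sp$, the modulus of continuity of $\sigma$ is $\lesssim\sum_jc_j\min\{1,L_jt\}$. The terms with $1/L_{j+1}\le t$ sum to at most $\rho(t)$. By \eqref{esub}, each other term is at most $2\rho(t)/L_j$. So a positive multiple of $\sigma$ has modulus of continuity at most $\rho$.

Fix $N\ge3$. Let $\Lambda_j=\{\sum_{l=j}^N\ep_lL_l:\ep_l\in\{0,1\}\}$ and $\Lambda_{N+1}=\{0\}$. The points of $\Lambda_j$ are $L_j$-separated. Put
\[
\beta=\sum_{j=3}^N\beta_j,\qquad\beta_j(t)=\min\Big\{2^j,\ 4\log_2^+\frac{L_j}{2\dist(t,\Lambda_{j+1}+L_j)}\Big\}.
\]
Let $|t-\sum_{l=3}^N\ep_lL_l|\le2$. The distance from $t$ to $\Lambda_{j+1}+L_j$ is at most $2L_{j-1}$ if $\ep_j=1$, and at least $L_j/2$ otherwise. Hence
\begin{equation}\label{ebeta}
\beta(t)=\sum_{j=3}^N\ep_j2^j .
\end{equation}

Each $\beta_j$ is a sum of truncated logarithms with $L_{j+1}$-separated centers. Each of these has support of length $L_j$ and integral $\lesssim L_j$. So $\|\beta_j\|_*\lesssim1$, and $\beta_j$ has Lipschitz constant $\lesssim1/L_{j-1}$. Given an interval $J$, let $k\ge2$ be minimal with $|J|\le L_k$. For $j>k$ we have $\cO(\beta_j;J)\lesssim L_k/L_{j-1}$. For $j<k$,
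\[
(\beta_j)_J\lesssim\Big(1+\frac{|J|}{L_{j+1}}\Big)\frac{L_j}{|J|}\le\frac{L_j}{L_{k-1}}+\frac1{L_j}.
\]
Therefore $b(x)=\beta(x_1)$ satisfies $\|b\|_*\lesssim1$, uniformly in $N$.

Take the Fourier transform in $x_2,\dots,x_n$, and concentrate these frequencies at $(0,\dots,0,1)$. As $\sigma$ is continuous, we get $\|T_b^m\|\ge\|U_\beta^m\|$, where $U$ is convolution on $\R$ with $\sum_jc_j\kappa(\cdot-L_j)$. Test with $f=\chi_{\Lambda_3+[-1,1]}$ and $g=\chi_{\Lambda_3+[-2,2]}$. The $j$th term of $U$ links the intervals about $s,s'\in\Lambda_3$ only if $s'=s+L_j$. This occurs exactly when $j\le N$ and the $j$th digit of $s$ is $0$. By \eqref{ebeta},
\[
\la U_\beta^mf,g\ra=\#\Lambda_3\sum_{j=3}^N2^{jm}c_j,\qquad\|f\|_2\|g\|_2=\sqrt8\,\#\Lambda_3 .
\]
So $\|T_b^m\|\to\infty$ as $N\to\infty$. By Lemma \ref{lbaire}(b), there is a symbol in $\CMO$ whose commutator of order $m$ is not even bounded. \qed

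\end{document}
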